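\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Me}{\overline{\mathcal{M}}_{1,1}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
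\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Semistable elliptic curves over global fields]
{Motives and lower order terms for semistable elliptic curves over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Park showed that the count of semistable elliptic curves over $\mathbb F_q(t)$, in characteristic $p\ge5$, by discriminant height at most $\mathcal B$ is a multiple of $\mathcal B^{5/6}$ plus a constant. They conjectured the same over $\mathbb Q$. We compute the motive of the moduli stack of stable elliptic fibrations of discriminant degree $12n$ over a curve of any genus $g$, over any field, for $n\ge\max(g,1)$. This gives the exact order of the lower order term over every global function field. It is constant only in genus zero. Otherwise its order is $\mathcal B^{1/3}$, $\mathcal B^{7/12}$ or $\mathcal B^{17/24}$, times a power of $\log\mathcal B$, according as $p\ge5$, $p=3$ or $p=2$. We then disprove the conjecture over $\mathbb Q$, whatever the leading constant. With the expected leading constant, we prove unconditionally that the error term is $\Omega\bigl(\mathcal B^{1/3}\exp(\gamma\sqrt{\log\mathcal B}/\log\log\mathcal B)\bigr)$ for some $\gamma>0$.
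\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $K$. A \emph{stable elliptic fibration} over $C$ is a morphism from $C$ to the stack $\Me$ of stable elliptic curves. Those of discriminant degree $12n$ form a stack $\Lc_{1,12n}(C)=\Hom_n(C,\Me)$. Away from characteristics $2$ and $3$, the target is the weighted projective stack $\Pc(4,6)$.

For $C=\Pb^1$ and $\mathrm{char}(K)=0$, Han and Park \cite{HP} proved that
\[
[\Hom_n(\Pb^1,\Pc(a,b))]=\Lb^{(a+b)n+1}-\Lb^{(a+b)n-1}
\]
in the Grothendieck ring $K_0(\mathrm{Stck}_K)$, where $\Lb=[\Ab^1]$. From the matching point count they deduced that the number of semistable elliptic curves over $\Fb_q(t)$, in characteristic at least $5$, has a constant lower order term. They conjectured that the same holds over $\Qb$. The aim of this paper is to remove the restrictions on the base curve and the characteristic, and to disprove the conjecture.

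\medskip

Fix $a,n\ge1$. Consider the tuples $\ib=(i_0,\dots,i_r)$ with $r\ge0$, $i_0\ge0$, $i_1,\dots,i_r\ge1$ and $\sum i_k=an$. Let $\Yc_\ib$ be the stack parameterizing a line bundle $L$ of degree $n$ on $C$, effective divisors $D_k$ of degree $i_k$, and an isomorphism $L^a\cong\Oc(D_0+\dots+D_r)$. Put
\[
\Phi_{a,n}=\sum_{\ib}(-1)^r\,\Lb^{i_0}\,[\Yc_\ib].
\]
Set $a(K)=1$ in characteristic $2$, $a(K)=2$ in characteristic $3$, and $a(K)=4$ otherwise.

\begin{thm}[Motives of $\Hom_n(C,\Pc(a,b))$ and $\Lc_{1,12n}(C)$]\label{thm:motive}
Let $K$ be any field and $n\ge1$.
\begin{enumerate}
\item If $1\le a\le b$ and $(b-a)n>2g-2$, then
\[ [\Hom_n(C,\Pc(a,b))]=\Lb^{(b-a)n+1-g}\,\Phi_{a,n}. \]
\item If $n\ge g$ and $a=a(K)$, then
\[ [\Lc_{1,12n}(C)]=\Lb^{(10-2a)n+1-g}\,\Phi_{a,n}. \]
\end{enumerate}
\end{thm}

The range $n\ge g$ cannot be enlarged in general (Remark~\ref{rmk:range}). Write $Z_C(t)=\sum_i[\Sym^iC]\,t^i$.

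\begin{cor}[The projective line, and characteristic $2$]\label{cor:line}
The formula of Han and Park above holds over every field, and so does
\[ [\Lc_{1,12n}(\Pb^1)]=\Lb^{10n+1}-\Lb^{10n-1}\qquad(n\ge1). \]
In characteristic $2$, for any $C$ and $n\ge\max(g,1)$, the class $[\Lc_{1,12n}(C)]$ is $\Lb^{8n+1-g}$ times the coefficient of $t^n$ in $Z_C(\Lb t)/Z_C(t)$.
\end{cor}

For $F=\Fb_q(C)$ or $F=\Qb$, let $\Zc_F(\Bc)$ be the number of isomorphism classes of semistable elliptic curves over $F$ with $1<ht(\Delta)\le\Bc$. Here $\Delta$ is the minimal discriminant, and $ht(\Delta)$ is $q^{\deg\Delta}$ or $|\Delta|$ respectively.

Over $\Fb_q$, let $P(t)$ be the numerator of the zeta function of $C$. Fix a divisor class of degree one. Let $\mathfrak X_a$ be the finite group of characters $\chi$ of $\Pic(C)$ that are trivial on this class and satisfy $\chi^a=1$. Put $L(t,\chi)=\sum_{D\ge0}\chi(D)t^{\deg D}$.

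\begin{thm}[Computation of $\Zc_{\Fb_q(C)}(\Bc)$]\label{thm:ff}
Let $F=\Fb_q(C)$ have characteristic $p$, and let $a=a(\Fb_q)$.
\begin{enumerate}
\item For $n\ge\max(g,1)$, the number of semistable elliptic curves over $F$ with $\deg\Delta=12n$ is $2q^{(10-2a)n+1-g}f_n$, where $f_n$ is the coefficient of $t^{an}$ in
\[ \sum_{\chi\in\mathfrak X_a}\frac{L(qt,\chi)}{L(t,\chi)}. \]
\item Let $\Bc$ run through the powers of $q^{12}$, and put
\[
c_F=2\cdot\frac{q^{11}-q^9}{q^{10}-1}\cdot\frac{q^gP(1)}{P(q)},\qquad
\theta=\begin{cases}1/3,&p\ge5,\\ 7/12,&p=3,\\ 17/24,&p=2.\end{cases}
\]
If $g=0$, then $\Zc_F(\Bc)=c_F(\Bc^{5/6}-1)$. If $g\ge1$, there is an integer $0\le\nu<2g$ such that
\[
0<\limsup_{\Bc\to\infty}\frac{|\Zc_F(\Bc)-c_F\Bc^{5/6}|}{\Bc^{\theta}(\log\Bc)^{\nu}}<\infty .
\]
\end{enumerate}
\end{thm}

Thus the constant lower order term over $\Fb_q(t)$ reflects the fact that its zeta function has no zeros, and one should not expect it over $\Qb$. Let $A$ be the area of the plane region $|x^3-y^2|\le1$. For semistable curves, the heuristic of Brumer and McGuinness \cite{BM} predicts the leading constant
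\[
c_\Qb=\frac{\sqrt3\,A}{2\pi^2}\approx0.70 .
\]

\begin{thm}[Oscillation of $\Zc_\Qb(\Bc)$]\label{thm:Q}
Let $M(\Bc)=c\,\Bc^{5/6}+\sum_ic_i\Bc^{\sigma_i}(\log\Bc)^{k_i}$, where the sum is finite (possibly empty), all parameters are real, and $\sigma_i<2/3$.
\begin{enumerate}
\item For every $c$ we have $\limsup_{\Bc\to\infty}\Bc^{-1/6}|\Zc_\Qb(\Bc)-M(\Bc)|>0$. In particular, the conjecture $\Zc_\Qb(\Bc)=c\,\Bc^{5/6}+O(1)$ of \cite{HP} is false.
\item If $c\le c_\Qb$, there is $\gamma>0$ such that
\[
\limsup_{\Bc\to\infty}\frac{|\Zc_\Qb(\Bc)-M(\Bc)|}{\Bc^{1/3}\exp\bigl(\gamma\sqrt{\log\Bc}/\log\log\Bc\bigr)}=\infty .
\]
\end{enumerate}
\end{thm}

Both parts are unconditional, and the exponent $1/3$ agrees with Theorem~\ref{thm:ff} for $p\ge5$. Over $\Qb$ we obtain only a lower bound for the error term; its true order is not determined here (see Remark~\ref{rmk:open}).

\medskip

Park and Spink \cite{PS} extended the motivic formula on $\Pb^1$ to characteristics prime to $ab$. For $p\ge5$ and $n\ge2g$, Banerjee, Park and Schmitt \cite{BPSch} studied the stable cohomology of $\Lc_{1,12n}(C)$ and gave a count with error $o(\Bc^{5/6})$. (The leading constant displayed in their preprint differs from $c_F$ when $g\ge1$.) The different problem of counting all elliptic curves, or all rational points of a weighted projective stack, is treated in \cite{dJ,BPS,Park} over $\Fb_q(t)$ and in \cite{Ach,Phillips,Aytekin} in higher genus. Zeros of the zeta function also appear in the formulas of Phillips and Aytekin, where they contribute about $\Bc^{1/24}$. Our stratification by common zeros follows \cite{Segal,FW,HP}, and the use of general Weierstrass equations follows de Jong \cite{dJ}.

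Over $\Qb$, upper bounds for the number of integer points near $x^3=y^2$ are due to Elkies \cite{Elkies}, Young \cite{Young}, and Chan and Koymans \cite{CK}. Under the $abc$ conjecture, the last authors count all elliptic curves with error $O(\Bc^{2/3+\eps})$. We describe these points through a rational approximation to $\sqrt x$, as in \cite{JHS,CK}. We then cut them into cubic arcs, along which the discriminant is nearly linear and exponential sums can be estimated. Coprimality is handled by a resultant, as in Ekedahl's sieve \cite{EkSieve}. The final choice of frequencies is borrowed from Montgomery's work on Euler's function \cite{Mont}.

\section{Semistable elliptic fibrations over $C$}\label{sec:fib}

In this section we recall a presentation of $\Me$ that is valid in every characteristic; see \cite{FO} and \cite[III.1]{Sil}. Let $U\subset\Ab^5$ be the space of equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
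\]
for which $c_4$ and $\Delta$ do not both vanish. Let $G$ be the group of substitutions $x=u^2x'+r$, $y=u^3y'+u^2sx'+t$. Then $\Me=[U/G]$, where
\begin{equation}\label{eq:action}
\begin{aligned}
ua_1'&=a_1+2s,\qquad u^2a_2'=a_2-sa_1+3r-s^2,\qquad u^3a_3'=a_3+ra_1+2t,\\
u^4a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st,\\
u^6a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rta_1 .
\end{aligned}
\end{equation}
The character $u$ defines the Hodge bundle $\lambda$. The invariants $c_4$ and $\Delta$ are sections of $\lambda^4$ and $\lambda^{12}$.

On $\Pc(a,b)=[(\Ab^2\setminus0)/\Gb_m]$ we put $\lambda=\Oc(1)$. For each quotient stack $\Xc$ below, $\Hom_n(C,\Xc)$ denotes the stack of morphisms $f$ with $\deg f^*\lambda=n$. It is algebraic with affine diagonal by \cite[Theorem 1.2]{HR}.

\begin{prop}\label{prop:points}
For $K=\Fb_q$ and $n\ge1$, the number of semistable elliptic curves over $\Fb_q(C)$ with $\deg\Delta=12n$ is twice the weighted point count $\#_q\Lc_{1,12n}(C)$.
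\end{prop}

\begin{proof}
A point of $\Lc_{1,12n}(C)$ has smooth generic fiber, since otherwise $c_4$ would trivialize a line bundle of degree $4n$. At each place it has an integral equation in which $c_4$ or $\Delta$ is a unit. Such equations are exactly the minimal equations with good or multiplicative reduction. Minimal equations are unique up to integral substitutions \cite[VII.1.3]{Sil}. Hence passing to the generic fiber is an equivalence onto the groupoid of curves in the statement. The $j$--invariant has a pole and so is nonconstant. Every automorphism group is therefore $\{\pm1\}$.
\end{proof}

\section{Moduli stack $\Lc_{1,12n}(C)$ in every characteristic}\label{sec:moduli}

In this section we compare $\Lc_{1,12n}(C)$ with a stack of morphisms to a weighted projective line. The ring $K_0(\mathrm{Stck}_K)$ is generated by stacks of finite type with affine stabilizers. Its relations are cut-and-paste and $[V]=\Lb^r[\Yc]$ for a vector bundle $V\to\Yc$ of rank $r$. The classes $\Lb$ and $\Lb-1$ are invertible, and over $\Fb_q$ the count $\#_q$ is a ring homomorphism \cite{Ek}. Put $h_k=kn+1-g$.

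\begin{lem}\label{lem:torsor}
\begin{enumerate}
\item If $\Xc\to\Yc$ is a torsor under a vector bundle $V$ of rank $r$, then $[\Xc]=\Lb^r[\Yc]$.
\item Suppose moreover that $V$ is a successive extension of line bundles $\lambda^{k_j}$ with $k_j\ge2$, and that $n\ge\max(g,1)$. Then $\Hom_n(C,\Xc)\to\Hom_n(C,\Yc)$ is a torsor under a vector bundle of rank $\sum_jh_{k_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
The torsor is the preimage of $1$ in an extension $0\to V\to E\to\Oc\to0$. Thus $E\setminus V\cong\Xc\times\Gb_m$, and dividing by $\Lb-1$ gives (1).

For (2), take $f:C\times S\to\Yc$ with $S$ affine, and let $\pi$ be the projection to $S$. Since $k_jn>2g-2$, the bundle $f^*V$ has no $H^1$ on the fibers of $\pi$. So $H^1(C\times S,f^*V)=0$, and $\pi_*f^*V$ is locally free of the stated rank and commutes with base change. The lifts of $f$ form a torsor under it.
\end{proof}

\begin{prop}\label{prop:compare}
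Let $a=a(K)$ and $n\ge\max(g,1)$. Then
\[
[\Lc_{1,12n}(C)]=\Lb^{(8-2a)n}\,[\Hom_n(C,\Pc(a,a+2))].
\]
\end{prop}

\begin{proof}
If $6$ is invertible, then $\Me\cong\Pc(4,6)$. In the other two cases we connect the stacks by torsors, which also shows that the intermediate Hom stacks are of finite type.

\smallskip\noindent\textbf{Characteristic 3.}
Completing the square gives $\Me=[U'/G']$, where $U'\subset U$ is defined by $a_1=a_3=0$ and $G'\subset G$ by $s=t=0$. The cubic in $x$ has a triple root exactly when $a_2=a_4=0$. Hence $U'=U_0\times\Ab^1$ with $U_0=\{(a_2,a_4)\ne(0,0)\}$, and $G'$ acts on $U_0$ by \eqref{eq:action}. In
\[
\Me\longrightarrow[U_0/G']\longleftarrow[U_0/\Gb_m]=\Pc(2,4),
\]
the arrows are torsors under $\lambda^6$ and $\lambda^2$ respectively. Lemma~\ref{lem:torsor} gives the factor $\Lb^{h_6-h_2}=\Lb^{4n}$.

\smallskip\noindent\textbf{Characteristic 2.}
Here $c_4=a_1^4$, and $\Delta=a_3^4$ when $a_1=0$. So $U=U_0\times\Ab^3$ with $U_0=\{(a_1,a_3)\ne(0,0)\}$. Forget $a_6$, $a_4$ and $a_2$ in this order. By \eqref{eq:action}, this writes $\Me\to[U_0/G]$ as a composite of torsors under $\lambda^6$, $\lambda^4$ and $\lambda^2$.

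Let $H\subset G$ be the subgroup $r=t=0$, so that $G/H$ is the affine $(x,y)$--plane. Then $[U_0/H]\to[U_0/G]$ is a torsor under an extension of $\lambda^2$ by $\lambda^3$. It follows that
\[
[\Lc_{1,12n}(C)]=\Lb^{h_6+h_4-h_3}\,[\Hom_n(C,[U_0/H])].
\]
The parameter $s$ acts trivially on $U_0$. A morphism $C\to[U_0/H]$ is therefore a morphism $f:C\to\Pc(1,3)$ together with a torsor under $L=f^*\lambda$.

Fix an effective divisor $E$ on $C$ of degree greater than $2g$. The spaces $H^0(L(E))$ and $H^0(L(E)|_E)$ form vector bundles $V^0$ and $V^1$ on $\Hom_n(C,\Pc(1,3))$, of ranks $h_1+\deg E$ and $\deg E$. A point of $V^1$ is the same as an $L$--torsor with a trivialization of the induced $L(E)$--torsor. As $H^1(L(E))=0$, the map $V^1\to\Hom_n(C,[U_0/H])$ is a torsor under $V^0$. Hence
\[
[\Hom_n(C,[U_0/H])]=\Lb^{-h_1}[\Hom_n(C,\Pc(1,3))].
\]
Finally, $h_6+h_4-h_3-h_1=6n$.
\end{proof}

\section{Motive/Point count of $\Hom_n(C,\Pc(a,b))$}\label{sec:count}

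In this section we stratify by the scheme of common zeros. Using the flattening stratification makes the strata isomorphic, and not merely bijective, to the stacks we want. This is why no condition on $K$ is needed.

\subsection{Proof of Theorem~\ref{thm:motive}}

Let $\Wc_\ib$ be the stack of points of $\Yc_\ib$ together with a section $v$ of $L^b(-D_1-\dots-D_r)$. This line bundle has degree $(b-a)n+i_0>2g-2$. So $\Wc_\ib$ is a vector bundle over $\Yc_\ib$, and
\begin{equation}\label{eq:W}
[\Wc_\ib]=\Lb^{(b-a)n+1-g+i_0}[\Yc_\ib].
\end{equation}
Let $\Wc_\ib^\circ$ be the open substack on which $v$ has no zero on $D_0$.

A morphism $C\to\Pc(a,b)$ of degree $n$ is a line bundle $L$ of degree $n$ with sections $u$ of $L^a$ and $v$ of $L^b$ having no common zero. Since $n\ge1$, the section $v$ has a zero, so $u\ne0$. Taking $D_0=\mathrm{div}(u)$ gives $\Hom_n(C,\Pc(a,b))=\Wc^\circ_{(an)}$.

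The intersection $D_0\cap\{v=0\}$ is finite over $\Wc_\ib$. The Fitting ideals of its structure sheaf stratify $\Wc_\ib$ into locally closed substacks indexed by $0\le j\le i_0$. A morphism $S\to\Wc_\ib$ factors through the $j$th stratum exactly when the intersection is finite locally free of degree $j$ over $S$. In that case it is a relative effective Cartier divisor $E$ on $C\times S$.

If $d$ and $e$ are local equations for $D_0$ and $E$, then $(d,v)=(e)$ is equivalent to $e$ dividing $d$ and $v$ with $(d/e,v/e)=(1)$. So for $j\ge1$, the assignment
\[
(D_0,\dots,D_r,v)\longmapsto(D_0-E,D_1,\dots,D_r,E,\,v/e)
\]
is an isomorphism from the $j$th stratum to $\Wc^\circ_{(i_0-j,i_1,\dots,i_r,j)}$. The stratum $j=0$ is $\Wc^\circ_\ib$.

Let $A_r$ and $A_r^\circ$ be the sums of $[\Wc_\ib]$ and $[\Wc_\ib^\circ]$ over the tuples with a given $r$. We have shown that $A_r=A_r^\circ+A_{r+1}^\circ$, and these classes vanish for $r>an$. Hence $A_0^\circ=\sum_r(-1)^rA_r$, which is (1) by \eqref{eq:W}. Part (2) follows from (1) with $b=a+2$ and Proposition~\ref{prop:compare}. \qed

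\subsection{Proof of Corollary~\ref{cor:line}}

If $a=1$, then $\Yc_\ib=\prod_k\Sym^{i_k}C$. If $C=\Pb^1$, the choice of an isomorphism $L\cong\Oc(n)$ defines a $\Gb_m$--torsor over $\Yc_\ib$ which is also a $\Gb_m$--torsor over that product. In both cases $[\Yc_\ib]=\prod_k[\Sym^{i_k}C]$. Thus $\Phi_{a,n}$ is the coefficient of $t^{an}$ in
\[
Z_C(\Lb t)\sum_{r\ge0}(1-Z_C(t))^r=Z_C(\Lb t)/Z_C(t).
\]
For $\Pb^1$ this series is $(1-t)/(1-\Lb^2t)$, so $\Phi_{a,n}=\Lb^{2an}-\Lb^{2an-2}$. Now apply Theorem~\ref{thm:motive}. \qed

\medskip

Over $\Fb_q$, the $q-1$ choices of isomorphism in $\Yc_\ib$ cancel the $q-1$ automorphisms of $L$. The signed count of ordered decompositions of $E$ into nonzero effective divisors is the M\"obius function $\mu(E)$. Therefore
\begin{equation}\label{eq:Phi}
\#_q\Phi_{a,n}=\sum_{L\in\Pic^n(C)}\ \sum_{D\in|L^a|}\varphi(D),\qquad
\varphi(D)=\sum_{0\le E\le D}\mu(E)\,q^{\deg(D-E)}.
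\end{equation}

\begin{rmk}\label{rmk:range}
For $p\ge5$ and any $n\ge1$, M\"obius inversion gives
\[
\#_q\Lc_{1,12n}(C)=\sum_L\sum_{D\in|L^4|}\sum_{0\le E\le D}\mu(E)\,q^{h^0(L^6(-E))}.
\]
If $n=g-1$, then $h^1(L^6(-E))\neq0$ only when $E=D$ and $L^2\cong\omega_C$. So the true count minus the expression from Theorem~\ref{thm:motive}(2) is
\[
(q^g-q^{g-1})\cdot\#\{L:L^2\cong\omega_C\}\cdot\sum_{D\in|\omega_C^2|}\mu(D).
\]
Take the genus two curve $y^2=x^5-x$ over $\Fb_5$, for which $\omega_C\cong\Oc(2\infty)$. The divisors in $|\omega_C^2|$ are pulled back from divisors of degree $2$ on $\Pb^1$. All six rational points of $\Pb^1$ are branch points. The ten closed points of degree $2$ are inert, because $x^5-x$ has order $8$ in $\Fb_{25}^\times$ there. Hence the last sum is $-10$, and the formula fails for $n=g-1$.
\end{rmk}

\section{Counting semistable elliptic curves over $\Fb_q(C)$ by $\Delta$}\label{sec:ff}

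\begin{proof}[Proof of Theorem~\ref{thm:ff}]
For $D$ of degree $an$, the number of $L$ with $L^a\cong\Oc(D)$ is $\sum_{\chi\in\mathfrak X_a}\chi(D)$. Also $\sum_D\varphi(D)\chi(D)t^{\deg D}=L(qt,\chi)/L(t,\chi)$. So \eqref{eq:Phi} equals $f_n$, and in particular $f_n\in\Zb$. Part (1) now follows from Theorem~\ref{thm:motive} and Proposition~\ref{prop:points}.

\smallskip\noindent\textbf{Step 1: the expansion.}
By Weil's theorem (see \cite{Rosen}), $P(t)$ and the $L(t,\chi)$ with $\chi\ne1$ are polynomials of degrees $2g$ and $2g-2$ whose inverse roots $\alpha$ have modulus $\sqrt q$. The trivial character contributes
\begin{equation}\label{eq:trivial}
\frac{(1-t)P(qt)}{(1-q^2t)P(t)} .
\end{equation}
In each summand the numerator and denominator have the same degree. Partial fractions and the functional equation $P(t)=q^gt^{2g}P(1/qt)$ give, for $n\ge1$,
\begin{equation}\label{eq:fn}
f_n=\kappa\,q^{2an}+q^{an/2}\sum_\xi R_\xi(n)\,\xi^n,\qquad
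\kappa=\frac{(q^2-1)\,q^{2g-2}P(1)}{P(q)} .
\end{equation}
Here $\xi$ runs over the distinct numbers $(\alpha/\sqrt q)^a$, and each $R_\xi$ is a polynomial of degree less than $2g$.

Multiply by $2q^{(10-2a)n+1-g}$ and sum over $n$. Since $10-3a/2=12\theta$, for $\Bc=q^{12m}$ with $m\ge\max(g,1)$ we get
\begin{equation}\label{eq:expansion}
\Zc_F(\Bc)=c_F\Bc^{5/6}+\Bc^\theta\sum_\xi\widetilde R_\xi(m)\,\xi^m+\text{constant},
\end{equation}
where $\widetilde R_\xi$ has the same degree as $R_\xi$. The finitely many curves with $n<g$ affect only the constant. For $g=0$ the sum is empty and the constant is $-c_F$.

\smallskip\noindent\textbf{Step 2: some $R_\xi$ is nonzero when $g\ge1$.}
This needs proof, because different roots and characters can give the same $\xi$. Suppose that all $R_\xi$ vanish. Then $\kappa q^{2an}=f_n$ is an integer. As $P(q)\equiv1\pmod q$, it follows that
\begin{equation}\label{eq:divides}
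P(q)\ \text{ divides }\ (q^2-1)P(1).
\end{equation}
For $|\alpha|=\sqrt q$ we have $|1-q\alpha|^2-q|1-\alpha|^2=(q-1)^2(q+1)>0$. Thus $|P(q)|>q^gP(1)>0$, which contradicts \eqref{eq:divides} if $g\ge2$.

Let $g=1$. Only \eqref{eq:trivial} contributes, and its numerator does not vanish on $|t|=q^{-1/2}$. So some $R_\xi$ is nonzero unless the inverse roots satisfy $\alpha\ne\bar\alpha$ and $\alpha^a=\bar\alpha^a$. In that case $a\in\{2,4\}$, so $q$ is odd. The value $\alpha/\bar\alpha=\pm i$ would make $2q=(\alpha+\bar\alpha)^2$ a square. Hence $\bar\alpha=-\alpha$ and $P(t)=1+qt^2$. Then \eqref{eq:divides} says that $q^2-q+1$ divides $q^2-1$, and so divides $q-2$. This is impossible for odd $q$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $\nu$ be the largest degree of the $\widetilde R_\xi$, and let $r_\xi$ be the coefficient of $m^\nu$ in $\widetilde R_\xi$. The sequence $\sum_\xi r_\xi\xi^m$ is bounded and has mean square $\sum|r_\xi|^2>0$. With \eqref{eq:expansion}, this proves (2).
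\end{proof}

\section{Counting semistable elliptic curves over $\Qb$ by $\Delta$}\label{sec:Q}

In this section we prove Theorem~\ref{thm:Q}. For part (2), we evaluate exponential sums over the cube roots of the discriminants of the curves with $c_4$ slightly beyond $\Bc^{2/3}$ or smaller. We also count these curves. If the error term is small, too few other curves remain to cancel the sums.

The notation is independent of Sections~\ref{sec:fib}--\ref{sec:ff}. We write $e(z)=e^{2\pi iz}$, and $\tau$ is the divisor function. The letter $d$ always denotes a squarefree positive integer prime to $6$.

\subsection{Parameterization and proof of Theorem~\ref{thm:Q}(1)}

Put $D=x^3-y^2$ and $u=|D|^{1/3}$. By Kraus \cite[Proposition 2]{Kraus}, a pair of integers $(x,y)$ with $D\ne0$ is the pair $(c_4,c_6)$ of an integral Weierstrass equation if and only if $1728\mid D$, $v_3(y)\ne2$, and either $y\equiv3\pmod4$, or $16\mid x$ and $y\equiv0,8\pmod{32}$. Then $\Delta=D/1728$.

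The minimal equations of semistable curves are those with $\gcd(c_4,\Delta)=1$. So these curves correspond bijectively to the points with $D\neq0$ of the set $\Sc\subset\Zb^2$ defined by:
\begin{enumerate}
\item $1728\mid D$;
\item either $3\nmid x$, or $v_3(x)=1$ and $27\mid y$;
\item either $y\equiv3\pmod4$, or $16\mid x$ and $y\equiv8\pmod{32}$;
\item no prime $p\ge5$ divides both $x$ and $y$.
\end{enumerate}
Conditions (1)--(3) define a set $\Gamma$ of classes modulo $1728$. There are $18+6$ classes modulo $27$ and $16+8$ modulo $64$, so $|\Gamma|=576$. Put
\[
\rho=\frac{576}{1728^2}\prod_{p\ge5}(1-p^{-2})=\frac1{576\pi^2}.
\]
We use the variable $t$ given by $\Bc=(t/12)^3$. As no curve over $\Qb$ has $|\Delta|=1$,
\[
\Zc_\Qb(\Bc)=\#\{(x,y)\in\Sc:0<u\le t\},\qquad c_\Qb\Bc^{5/6}=\rho At^{5/2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:Q}(1)]
Let $x$ be a large power of $1729$ and fix a small $\eps>0$. Every $y\equiv-1\pmod{1728\cdot1729}$ with $0<y\le\eps\sqrt x$ gives a point of $\Sc$. We obtain $\gg\eps\sqrt x$ curves with discriminants in an interval of length $\eps^2x$ ending at $\Bc=x^3/1728$. Since $M'(\Bc)\ll\Bc^{-1/6}$, the function $M$ changes by $O(\eps^2\sqrt x)$ on this interval. For $\eps$ small enough, $|\Zc_\Qb-M|\gg\sqrt x\asymp\Bc^{1/6}$ at one of its endpoints.
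\end{proof}

Let $\omega(x)$ be the proportion of classes $y$ modulo $1728$ with $(x,y)\in\Gamma$. The density of $\Sc$ on the vertical line through $x$ is
\[
\delta(x)=\omega(x)\sum_{d\mid x}\frac{\mu(d)}d\quad(x\ne0),\qquad\delta(0)=\omega(0)=0 .
\]

\begin{lem}\label{lem:mean}
Let $Q$ be squarefree and prime to $6$, and let $\lambda\in Q^{-1}\Zb$. For either sign,
\[
\sum_{0<x\le t}\delta(\pm x)e(\lambda x)=\rho(\lambda)t+O(Q\log(t+2)),\qquad
\rho(\lambda):=\rho_Q\sum_{d\mid Q,\ d\lambda\in\Zb}\frac{\mu(d)}{d^2},
\]
where $\rho_Q=\rho\prod_{p\mid Q}(1-p^{-2})^{-1}$. In particular $\rho(0)=\rho$.
\end{lem}

\begin{proof}
Write $x=dx'$. The functions $\omega(\pm dx')$ and $e(\lambda dx')$ of $x'$ have the coprime periods $1728$ and $Q$. So their product has mean $576/1728^2$ if $d\lambda\in\Zb$, and mean $0$ otherwise. Its sum over $x'\le t/d$ is $t/d$ times the mean, plus $O(Q)$. Multiply by $\mu(d)/d$, sum over $d\le t$, and complete the sum in the main term at a cost of $O(1)$.
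\end{proof}

\subsection{Cutting the cusp into strings}

Let $W$ be a large absolute constant, to be fixed in Lemma~\ref{lem:vdc}. Let $T$ be large in terms of $W$, and put
\[
X_0=2WT^{3/2},\qquad Y=T^{121/60}.
\]
Implied constants may depend on $W$, except in estimates where $W$ is displayed.

\begin{defn}
A \emph{string of scale $\Lambda>0$} is a set of distinct points $(x_k,y_k)$, $k\in J\cap\Zb$, where $J$ is a compact interval and $x_k,y_k$ are polynomials in $k$, such that:
\begin{enumerate}
\item[(S1)] For $k\in\Zb$, the point $(x_k,y_k)$ lies in $\Zb^2$ and is constant modulo $1728$.
\item[(S2)] There is an integer $R$ with $0<|R|\le T^{O(1)}$ such that, for each prime $p\ge5$, the integers $k$ with $p\mid\gcd(x_k,y_k)$ form at most two classes modulo $p$, and none unless $p\mid R$.
\item[(S3)] For a fixed sign, $V(k)=\pm D(x_k,y_k)$ has degree at most $3$, and on $J$
\[
T^3<V\le8T^3,\qquad|V'|=\frac{T^3}{\Lambda}\bigl(1+O(W^{-2})\bigr),\qquad
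V^{(i)}\ll\frac{T^3}{W^2\Lambda^{i}}\quad(i=2,3).
\]
\end{enumerate}
\end{defn}

By (S3), the interval $J$ has length $O(\Lambda)$.

\begin{prop}\label{prop:strings}
The set of $(x,y)\in\Zb^2$ with $WT<x\le Y$ and $T<u\le2T$ is a disjoint union of strings whose scales satisfy
\[
\sum(1+\Lambda^{1/6})\ll T^{13/8+\eps},\qquad\sum\Lambda\ll T^{5/2}.
\]
The part $x>X_0$ is a union of some of these strings, and for them $\sum\Lambda\ll T^{9/4}$.
\end{prop}

\begin{proof}
By symmetry we may take $y>0$.

\smallskip\noindent\textbf{Step 1: $x\le X_0$.}
Fix $x$, the sign of $D$, and $y$ modulo $1728$. Since $y=x^{3/2}(1+O(W^{-3}))$, the resulting points $(x,y_0+1728k)$ form a string with $R=x$ and $\Lambda=T^3/(3456x^{3/2})$. Summing over $x$ gives $\sum\Lambda\ll T^{5/2}$ and
\[
\sum(1+\Lambda^{1/6})\ll X_0+T^{1/2}X_0^{3/4}\ll T^{13/8}.
\]

\smallskip\noindent\textbf{Step 2: construction for $x>X_0$.}
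Consider a dyadic range $X<x\le\min(2X,Y)$ with $X\ge X_0$. Put $m=\lfloor X/(WT^{3/2})\rfloor$, so that $2\le m\le\sqrt X$. For $0\le j<m$, choose a fraction $\vartheta_j$ of least denominator in $[(j+2)/m,(j+3)/m]$, and call this denominator $b_j$. Then $b_j\le m$. To a point $(x,y)$ attach
\[
j=\lfloor m\{\sqrt x\}\rfloor,\quad s=\lfloor\sqrt x\rfloor+\vartheta_j,\quad
\alpha=s^2-x,\quad\beta=y-s^3+\tfrac32\alpha s ,
\]
and write $b=b_j$. The numbers $b^2\alpha$ and $2b^3\beta$ are integers.

As $1/m<s-\sqrt x\le3/m$, we have $\alpha\asymp\sqrt X/m\asymp WT^{3/2}X^{-1/2}$. Expanding $y=(s^2-\alpha)^{3/2}+O(T^3X^{-3/2})$ gives
\begin{equation}\label{eq:beta}
\beta=\frac{3\alpha^2}{8s}\bigl(1+O(W^{-2})\bigr).
\end{equation}
Put two points in the same \emph{class} if they have the same $j,\alpha,\beta$ and their values of $s$ differ by a multiple of $3456b^2$. The members of the class of $(x,y)$ are among the points
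\begin{equation}\label{eq:arc}
x_k=s_k^2-\alpha,\qquad y_k=s_k^3-\tfrac32\alpha s_k+\beta,\qquad s_k=s+3456b^2k .
\end{equation}

\smallskip\noindent\textbf{Step 3: each class is a union of at most two strings.}
Expanding \eqref{eq:arc} gives (S1). Next, $D(x_k,y_k)=G(s_k)$, where
\[
G(\sigma)=-2\beta\sigma^3+\tfrac34\alpha^2\sigma^2+3\alpha\beta\sigma-\alpha^3-\beta^2 .
\]
Since \eqref{eq:beta} holds at every member of the class, all members have $s_k=s(1+O(W^{-2}))$. For real $\sigma$ in this range,
\[
G'(\sigma)=-\tfrac34\alpha^2s\bigl(1+O(W^{-2})\bigr),\qquad G''(\sigma)\ll\alpha^2,\qquad G'''(\sigma)\ll\alpha^2/s,
\]
with absolute constants. So $x_k$, $s_k-\sqrt{x_k}$ and $D(x_k,y_k)$ are monotonic there, and $y_k>0$. Membership in the class with a given sign of $D$ confines each of these three quantities to an interval. Hence such members correspond to consecutive integers $k$. The bounds on the derivatives of $G$ give (S3) with
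\[
\Lambda=\frac{T^3}{2592\,b^2\alpha^2s}\asymp\frac{\sqrt X}{W^2b^2}.
\]

For (S2) take $R=b^7(4\beta^2-\alpha^3)$. This integer is nonzero, because $\beta^2\ll\alpha^4/s^2=o(\alpha^3)$. Let $p\ge5$ divide $x_k$ and $y_k$. If $p\nmid b$, then $s_k^2\equiv\alpha$ and $s_k^3\equiv2\beta\pmod p$. So $p\mid R$, and there are at most two classes of $k$. If $p\mid b$, then $y_k\equiv y_0+5184(bs)^2k\pmod p$ with $p\nmid bs$, so there is at most one class.

\smallskip\noindent\textbf{Step 4: the number of classes.}
Fix $j$. For each class, take all triples $(s_k,x_k,y_k)$ in \eqref{eq:arc} with $k\in\Zb$ and $\sqrt X\le s_k\le3\sqrt X$, whether or not they come from members. There is at least one, and hence there are $\gg\sqrt X/b_j^2$. A triple determines its class.

All these triples satisfy $s_k\in\vartheta_j+\Zb$ and
\[
x_k=s_k^2+O(\sqrt X/m),\qquad y_k=s_k^3-\tfrac32(s_k^2-x_k)s_k+O(\sqrt X/m^2).
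\]
Their total number is therefore
\[
\ll\sqrt X\cdot\frac{\sqrt X}m\cdot\Bigl(\frac{\sqrt X}{m^2}+1\Bigr)\ll\frac Nm,\qquad N:=T^3X^{-1/2}+X .
\]
So there are $\ll Nb_j^2/(m\sqrt X)$ classes with the given $j$. It follows that $\sum\Lambda\ll N$ in this dyadic range. The sum of $N$ over the dyadic ranges is $O(T^{9/4})$.

We claim that $\sum_jb_j^2\ll m^2\log T$. If $b_j>h$ for an integer $h\ge1$, the $j$th interval lies in a gap of the Farey sequence of order $h$. Let $b'\le b''$ be the denominators at the ends of the gap. Since $b'+b''>h$, its length is less than $2/(b'h)$, so $b'<2m/h$. Modulo $1$ there are at most $2b'$ gaps for each $b'$, so these gaps have total length at most $8m/h^2$. Hence at most $8m^2/h^2$ indices have $b_j>h$. Summing over dyadic $h\le m$ proves the claim.

The number $S$ of strings in the range thus satisfies
\[
S\ll NmX^{-1/2}\log T\ll(T^{3/2}+X^{3/2}T^{-3/2})\log T .
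\]
By H\"older's inequality, $\sum\Lambda^{1/6}\ll S^{5/6}N^{1/6}$. For $X\le T^2$ this is $\ll T^{5/4+3/8}\log T=T^{13/8}\log T$. For $T^2<X\le Y$ it is $\ll T^{61/48+121/360}\log T$, which is smaller. Finally, $S\ll T^{61/40}\log T$ throughout.
\end{proof}

Fix a smooth function $w\ge0$ supported in $[1,2]$ with $\int t\,w(t)\,dt=1$.

\begin{lem}\label{lem:vdc}
If $W$ is large enough, then uniformly for $T^{-1/10}\le\lambda\le2$,
\[
\sum_{(x,y)\in\Sc,\ WT<x\le Y}w(u/T)\,e(\lambda u)\ll T^{239/120+\eps}.
\]
\end{lem}

\begin{proof}
We use the van der Corput exponent pair $(\frac{11}{30},\frac{16}{30})=BA^3B(0,1)$; see \cite[Chapter 3]{GK}. It gives absolute constants $i_0$ and $\eps_0>0$ with the following property. Let $H\ge1$ and $\kappa>0$. Suppose that, on a subinterval of $[H/2,9H]$, the first $i_0$ derivatives of $f(k)$ agree with those of $\kappa(k/H)^{1/3}$ up to relative error $\eps_0$. Then the sum over that interval satisfies
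\begin{equation}\label{eq:pair}
\sum_ke(f(k))\ll\kappa^{11/30}H^{1/6}+H/\kappa .
\end{equation}

Take a string that reduces into $\Gamma$. By M\"obius inversion and (S2), condition (4) is detected by $O(T^\eps)$ progressions of $k$, with moduli $d\mid R$. Reparameterize one progression by consecutive integers, oriented so that $V$ increases. Then (S3) holds with $H=\Lambda/d$ in place of $\Lambda$.

If $H<W^2$, the progression has $O(1)$ terms. Otherwise, after translating $k$ by an integer, we have $V(k)=T^3(k/H)(1+O(W^{-2}))$. By (S3) and the chain rule, the first $i_0$ derivatives of $\lambda V^{1/3}$ agree with those of $\lambda T(k/H)^{1/3}$ up to relative error $O(W^{-2})$. We fix $W$ so large that \eqref{eq:pair} applies.

The weight $w(u/T)$ is removed by partial summation, as $u$ is monotonic. So the string contributes
\[
\ll T^\eps\bigl(1+T^{11/30}\Lambda^{1/6}+\Lambda T^{-9/10}\bigr).
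\]
Now sum with Proposition~\ref{prop:strings}, noting that $\frac{11}{30}+\frac{13}8=\frac{239}{120}$.
\end{proof}

\subsection{The truncated count and its Fourier coefficients}

\begin{prop}\label{prop:count}
The number of $(x,y)\in\Sc$ with $x\le Y$ and $T<u\le2T$ is
\[
\rho A(2^{5/2}-1)T^{5/2}+O(T^{239/120}).
\]
\end{prop}

\begin{proof}
Let $\ell(x)$ be the measure of the set of real $y$ with $T<u\le2T$. This set consists of at most four intervals. We first show that the count is $\sum_{x\le Y}\delta(x)\ell(x)+O(T^{15/8})$. Detect condition (4) by $\sum_{d\mid\gcd(x,y)}\mu(d)$.

For each nonzero $x$ with $-2T\le x\le X_0$, the number of $y$ is $\delta(x)\ell(x)+O(\tau(|x|))$. The total error is $O(T^{3/2+\eps})$.

For $x>X_0$, the terms with $d>T^{1/2}$ contribute
\[
\ll T^\eps\sum(\Lambda T^{-1/2}+1)\ll T^{7/4+\eps},
\]
by (S2) and Proposition~\ref{prop:strings}. Their contribution to $\sum\delta(x)\ell(x)$ obeys the same bound, since $\ell(x)\ll T^3x^{-3/2}$.

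For $x>X_0$ and $d\le T^{1/2}$, we count points in $576$ classes $(x_0,y_0)$ modulo $h=1728d$. For given $x$, the number of $y$ differs from $\ell(x)/h$ by boundedly many values of the sawtooth function $\psi$ at
\[
f=\bigl(\pm\sqrt{x^3-D_0}-y_0\bigr)/h,\qquad D_0\in\{\pm T^3,\pm8T^3\}.
\]
If $|f''|\asymp\phi\le1$ on an interval of length at most $H$, then $\sum_k\psi(f(k))\ll H\phi^{1/3}+\phi^{-1/2}$. This is van der Corput's estimate, a consequence of the second derivative test \cite[Theorem 2.2]{GK} and the Erd\H os--Tur\'an inequality. For $x=x_0+hk\asymp X$ we have $H\asymp X/d$ and $\phi\asymp dX^{-1/2}$. Summing over $d$ and dyadic $X$ gives $O(Y^{5/6}T^{1/6}+Y^{1/4}T^{1/4})=O(T^{15/8})$.

Finally, $\ell$ is a difference of two unimodal functions of size $O(T^{3/2})$. By partial summation and Lemma~\ref{lem:mean},
\[
\sum_{x\le Y}\delta(x)\ell(x)=\rho\int_{-\infty}^Y\ell(x)\,dx+O(T^{3/2}\log T).
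\]
The integral over the whole line is $A(2^{5/2}-1)T^{5/2}$. The part beyond $Y$ is $O(T^3Y^{-1/2})=O(T^{239/120})$.
\end{proof}

\begin{prop}\label{prop:fourier}
Let $Q\le T^{1/10}$ be squarefree and prime to $6$. For $\lambda=j/Q$ with $1\le j\le2Q$,
\[
\sum_{(x,y)\in\Sc,\ x\le Y}w(u/T)\,e(\lambda u)=\sqrt{3/\lambda}\;\rho(\lambda)\,T^2+O(T^{239/120+\eps}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vdc}, it suffices to treat nonzero $x$ with $-2T\le x\le WT$. Put $g_x(y)=w(u/T)e(\lambda u)$ and $\kappa=\lambda T$. Rescale by $x=T\xi$ and $y=T^{3/2}v$, and put $U=|\xi^3-v^2|^{1/3}$. The Fourier transform of $g_x$ is
\[
\widehat g_x(z)=T^{3/2}\int w(U)\,e(\kappa U-zT^{3/2}v)\,dv .
\]
On the compact set where $\xi\le W$ and $1\le U\le2$, the function $U$ is smooth, and
\[
|\partial_vU|=\tfrac23|v|\,U^{-2},\qquad\partial_v^2U=-\tfrac29(3\xi^3+v^2)\,U^{-5}.
\]
So $\partial_v^2U$ and $\partial_v^3U$ have no common zero there. A partition of unity and van der Corput's lemma for integrals \cite[VIII.1.2]{Stein} give $\widehat g_x(z)\ll T^{3/2}\kappa^{-1/3}$ for all $z$. If $|z|T^{3/2}$ exceeds a large constant times $\kappa$, two integrations by parts give $\widehat g_x(z)\ll T^{-3/2}z^{-2}$. Hence
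\[
\frac1h\sum_{n\ne0}|\widehat g_x(n/h)|\ll\kappa^{2/3}\qquad\text{for every }h\ge1 .
\]
Poisson summation modulo $h=1728d$, for $d\mid x$, now yields
\[
\sum_{y:\,(x,y)\in\Sc}g_x(y)=\delta(x)\,\widehat g_x(0)+O\bigl(\tau(|x|)T^{2/3}\bigr).
\]

The only stationary point of $U$ is $v=0$. There $U=|\xi|$ and $\partial_v^2U=-\frac23\sgn(\xi)\xi^{-2}$. Stationary phase gives, uniformly in $x$,
\[
\widehat g_x(0)=\sqrt{\frac3{2\lambda}}\;|x|\,w\Bigl(\frac{|x|}T\Bigr)\,e\Bigl(\lambda|x|-\frac{\sgn x}8\Bigr)+O\Bigl(\frac{T^{3/2}}\kappa\Bigr).
\]
By Lemma~\ref{lem:mean}, the sum of $\delta(x)|x|w(|x|/T)e(\lambda|x|)$ over either sign of $x$ is $\rho(\lambda)T^2+O(QT\log T)$. Since $e(1/8)+e(-1/8)=\sqrt2$, we obtain the stated main term. The errors from this range of $x$ total $O(T^{5/3+\eps})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}(2)}

Put $\Ec(t)=\Zc_\Qb(\Bc)-M(\Bc)$, where $\Bc=(t/12)^3$. We may assume that $\Ec(t)\ll t^{3/2}$, as otherwise there is nothing to prove. By Proposition~\ref{prop:count}, this excludes $c<c_\Qb$. So $M(\Bc)=\rho At^{5/2}+O(t^{2-\eta})$ for some $0<\eta\le1/200$.

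It follows that the number of all points of $\Sc$ with $T<u\le2T$ is
\[
\rho A(2^{5/2}-1)T^{5/2}+O(T^{2-\eta}).
\]
Comparing with Proposition~\ref{prop:count}, only $O(T^{2-\eta})$ of them have $x>Y$. Thus Proposition~\ref{prop:fourier} holds for the sum over all of $\Sc$, with error $O(T^{2-\eta})$.

Write this sum as a Stieltjes integral against $\Zc_\Qb=M+\Ec$. One integration by parts shows that $M$ contributes $O(T^{3/2}/\lambda)$. Therefore
\[
\int w(t/T)\,e(\lambda t)\,d\Ec(t)=\sqrt{3/\lambda}\;\rho(\lambda)T^2+O(T^{2-\eta}).
\]
The left side equals $-2\pi i\lambda\int\Ec(t)w(t/T)e(\lambda t)\,dt+O(T^{3/2})$. So, for $\lambda=j/Q$ as in Proposition~\ref{prop:fourier},
\begin{equation}\label{eq:sine}
\int\Ec(t)\,w(t/T)\sin(2\pi\lambda t)\,dt=\frac{\sqrt3}{2\pi}\,\lambda^{-3/2}\rho(\lambda)\,T^2+O(QT^{2-\eta}).
\end{equation}

Let $Q$ be the product of the primes $p\equiv3\pmod4$ with $7\le p\le z:=\frac\eta4\log T$. Then $Q^2\le16^z\le T^{0.7\eta}$. Let $\chi$ be the nontrivial character modulo $4$, and put
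\[
K(t)=\sum_{j=1}^{2Q}\Bigl(1-\frac j{2Q}\Bigr)\chi(j)\sin\frac{2\pi jt}Q .
\]
The function $4K(t)$ is the difference of the values of a Fej\'er kernel at $t/Q-1/4$ and $t/Q+1/4$. Hence $\int_T^{2T}|K(t)|\,dt\ll T$.

Insert the definition of $\rho(j/Q)$ in \eqref{eq:sine} and write $j=kQ/d$. Since $\mu(d)\chi(d)=1$ for $d\mid Q$, we obtain
\begin{multline*}
\int\Ec(t)\,w(t/T)K(t)\,dt\\
=\frac{\sqrt3}{2\pi}\chi(Q)\rho_Q\,T^2\sum_{d\mid Q}d^{-1/2}\sum_{k=1}^{2d}\frac{\chi(k)}{k^{3/2}}\Bigl(1-\frac k{2d}\Bigr)+O(Q^2T^{2-\eta}).
\end{multline*}
The inner sum is alternating with decreasing terms, so it is at least $\frac12(1-3^{-3/2})$. The error is $o(T^2)$, and $\rho_Q\ge\rho$. Consequently
\[
\sup_{T\le t\le2T}|\Ec(t)|\gg T\prod_{p\mid Q}(1+p^{-1/2}).
\]
By the prime number theorem modulo $4$, the logarithm of the product is $\gg\sqrt z/\log z$. Since $T\asymp\Bc^{1/3}$, the theorem follows for any sufficiently small $\gamma>0$. \qed

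\begin{rmk}\label{rmk:open}
Suppose that $|x^3-y^2|\gg x^{\sigma}$ for some $\sigma>3/8$ whenever $x>0$ and $x^3\ne y^2$. This weak form of Hall's conjecture follows from $abc$. Then \cite[Theorem 1.2]{CK} and Proposition~\ref{prop:count} give $\Zc_\Qb(\Bc)\sim c_\Qb\Bc^{5/6}$, so Theorem~\ref{thm:Q}(2) holds for every $c$. Without such a hypothesis, we have proved only part (1) for $c>c_\Qb$.

We do not claim that $\Zc_\Qb(\Bc)-c_\Qb\Bc^{5/6}$ is $O(\Bc^{1/3+\eps})$. The number of all elliptic curves with a rational point of order two and $|\Delta|\le\Bc$ has order $\Bc^{1/2}\log\Bc$ \cite{BS}, which suggests a secondary term of that size. Theorem~\ref{thm:Q}(2) shows that subtracting such a term cannot remove the oscillation of size $\Bc^{1/3}$.
\end{rmk}

\end{document}
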